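# Optimal Error Correction of Multimode Gottesman-Kitaev-Preskill Codes with Noisy Auxiliary States

Claude

*Autonomous unpublished manuscript*

## Abstract

A fault-tolerant memory based on multimode Gottesman-Kitaev-Preskill (GKP) codes must be corrected with auxiliary states that are as noisy as the data. The noise-correlated decoder of Roy, Pousset and Royer improves the decoding of a given Steane-type circuit. Here we optimize the circuit and the decoder together. For every multimode GKP qubit, we determine the best low-noise error exponent of any fixed Gaussian circuit, with any number of noisy auxiliaries and any decoder. We approach it arbitrarily closely using only single-mode qunaught states and one closest-vector computation per round. For the square, hexagonal, tesseract and D₄ codes, explicit circuits attain the optimum. Their exponents exceed that of any decoder for the Steane-type circuits by at least 23%, 26%, 25% and 46%. For the square and tesseract codes, they also exceed the exponent of standard teleportation. For good $m$-mode codes, the gain over Steane-type circuits grows at least as $\sqrt m$.

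## 1 Introduction

Quantum error correction (QEC) relies on auxiliary systems that are themselves faulty. The protection offered by a code therefore depends on the circuit that extracts its syndrome as well as on its distance.

We study this dependence for GKP codes [1], whose multimode versions are described by lattices [2–4]. With perfect auxiliaries, they can be decoded by solving a closest vector problem (CVP), and the shortest logical vector governs their low-noise performance [3, 5, 6]. Roy, Pousset and Royer [7] treated Steane-type circuits with noisy auxiliaries. Their COR-MED decoder uses the correlations created by the circuit, and it lowers the simulated logical error probability by up to a factor of 40. They left history-aware decoding and teleportation circuits for future work.

In this paper, we find the limit of all such improvements in their noise model, and we reach it. The best logical error probability per round is $\exp[-(D_*^2+o(1))/8\sigma^2]$, where

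$$
D_*^2=\sup_{V}\ \min_{\lambda\in\Lambda^\perp\setminus\Lambda}\lambda^T(I+2V)^{-1}\lambda \tag{1}
$$

and $V$ ranges over the covariance matrices of pure Gaussian states. The optimal protocol teleports the qubit through a Bell pair whose noise is shaped to suit the lattice.

Several earlier results are closely related.

- For the square code, decoders that use the measurement history appear in Refs. [8, 9]. Teleportation with qunaught states [10] is known to outperform the Steane circuit [11, 12], and the tunable circuits of Ref. [13] reproduce both.
- Schmidt and van Loock [14] extended teleportation to any lattice, given an encoded Bell pair. They also found obstructions to making that pair with passive optics. For concatenated qubit codes, additional measured modes circumvent these obstructions [15, 16]. Reference [17] analyzes the noise incurred when general lattice states are prepared by stabilizer measurements.
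- Nguyen and Shaw [18] proved a trade-off between the output position and momentum noise of deterministic Gaussian syndrome circuits. See also the no-go theorem of Ref. [8]. Like ours, these bounds are uncertainty relations.
- The equivalence between reshaping a GKP lattice and reshaping its noise was exploited in Ref. [19].

We add a bound on the logical error probability itself, a matching construction for every lattice, and the exact optimum for four codes. All results are analytical.

Section 2 fixes the notation and Sect. 3 defines the noise model. Section 4 presents the protocol and the main theorem. Section 5 compares it with earlier schemes, and Sect. 6 concludes. The longer derivations are in the appendices.

## 2 Multimode GKP codes and lattices

We follow the conventions of Ref. [7]. The operator $\hat T(u)$ translates phase space by $u$ in units of $\sqrt{2\pi}$. Quadratures are ordered as $(q_1,p_1,q_2,p_2,\dots)$, and $\omega(u,v)=u^T\Omega v$ is the symplectic form.

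An $m$-mode GKP qubit has a stabilizer lattice $\Lambda\subset\mathbb R^{2m}$ of index 4 in its symplectic dual $\Lambda^\perp$. The lattice $\Lambda^\perp$ has covolume $1/2$. The vectors of $\Lambda^\perp\setminus\Lambda$ are the nontrivial logical Pauli operators, and the distance $d$ is their minimal length. Stabilizer signs only contribute known translations, which we omit.

### 2.1 Gaussian operations

A Gaussian unitary acts on translations through a symplectic matrix $S$. We call $V=SS^T$ *pure*. We call a real symmetric matrix $\Gamma$ *admissible* if $\Gamma+i\Omega\succeq0$. Admissible matrices are the covariance matrices of Gaussian states, normalized so that the vacuum has $\Gamma=I$.

We use two standard facts [20]. Every admissible $\Gamma$ satisfies $\Gamma\succeq V$ for some pure $V$, by Williamson's theorem. Every pure $V$ is conjugate to $\bigoplus_i\mathrm{diag}(v_i,1/v_i)$ by an orthogonal symplectic matrix. We write $|x|_M^2=x^TMx$.

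### 2.2 Auxiliary GKP states

A lattice $L=L^\perp$ defines a single state $|L\rangle$. The rectangular qunaught has $L=\eta\mathbb Z\times\eta^{-1}\mathbb Z$, and the square qunaught has $\eta=1$.

A *Steane step* measures one stabilizer $s$ with one qunaught. Suppose the data carry the error $e$ and the qunaught carries $(\alpha,\beta)$. Then [7]

$$
\text{outcome}=\omega(s,e)+\alpha/\eta \pmod 1,\qquad e\to e+\eta\beta s. \tag{2}
$$

The circuit of Ref. [7] applies one step to each basis vector $s_1,\dots,s_{2m}$ of $\Lambda$, with $\eta=1/|s_j|$.

## 3 Gaussian translation noise and Gaussian protocols

We use the multi-round noise model of Ref. [7]. The storage starts in an ideal code state, maximally entangled with a reference qubit. Each of $R$ rounds has two parts.

1. In the *storage step*, the storage is translated by a Gaussian vector of covariance $\sigma^2I$, in the units of $\hat T$.
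2. A *gadget* adds finitely many fresh auxiliary modes in any state, and each of their quadratures suffers an independent Gaussian translation of variance $\sigma^2$. It then applies noiseless Gaussian gates and homodyne measurements, leaving $m$ modes as the new storage.

The gates and measured quadratures are fixed in advance, although they may differ between rounds. Corrective translations may depend on all earlier outcomes. A part of a gadget that does not touch the storage may be *heralded*, that is, repeated with fresh states until its own outcomes pass a test.

The qubit must remain in the code $\Lambda$. Precisely, after each gadget and for any noise and outcomes, the state is a mixture of translates of the initial state, up to a logical Clifford gate fixed in advance.

We call such a procedure a *Gaussian protocol*. It ends with an arbitrary noiseless recovery that may use the whole record, and $p_L$ denotes the resulting entanglement infidelity. Its *effective distance* is the supremum of the $D$ for which $p_L\le e^{-D^2/8\sigma^2}$ at all sufficiently small $\sigma$.

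For $R=1$ it is best not to correct at all, as observed in Ref. [7]. The cost of noisy auxiliaries only appears over several rounds.

Let $\xi$ collect all the noise variables. A *logical fault* is a vector $\delta$ with two properties. It shifts no heralding outcome. Replacing any $\xi$ by $\xi+\delta$ changes the final state of record, storage and reference only by a fixed nontrivial Pauli operator on the reference. Let $Q$ be the tail function of the standard normal distribution.

**Lemma 1.** *If a protocol has $J$ logical faults with disjoint supports and norms at most $D$, then*

$$
p_L\ge\tfrac12\left[1-\bigl(1-2Q(D/2\sigma)\bigr)^J\right].
$$

*Proof.* Distinct Bell states are orthogonal, so the fidelities conditioned on the noise obey $F(\xi)+F(\xi+\delta)\le1$.

The components of $\xi$ along the $J$ faults are independent Gaussians, independent of the remaining components. This stays true after heralding. Let $\varphi$ be the density of the component along $\delta$, and set $g(t)=\frac12\min\{\varphi(t),\varphi(t+|\delta|)\}$. Then $\varphi(t)\ge g(t)+g(t-|\delta|)$ and $\int g=Q(|\delta|/2\sigma)$.

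We may therefore sample this component so that, with probability $2Q(|\delta|/2\sigma)$, a fair coin chooses between some $t$ and $t+|\delta|$. If this happens for at least one fault, the conditional fidelity is at most $1/2$. ∎

## 4 Quantum error correction of multimode GKP codes

### 4.1 Teleportation with shaped noise

We first recall teleportation for a general lattice [10, 14]. Let $Z=\mathrm{diag}(1,-1,\dots,1,-1)$. The encoded Bell pair $\sum_j|j\rangle^*|j\rangle$ has the self-dual lattice

$$
L_B=\{(Za,b):a,b\in\Lambda^\perp,\ a-b\in\Lambda\}.
$$

Suppose it carries the error $(Zu,r)$. A homodyne Bell measurement of the storage and the first half, with outcome $z$, applies $\hat T(r)\hat P\,\hat T(-u-z)$ up to a phase. Here $\hat P$ projects on the code space.

If the storage carries the error $e$, put $y=e-u$. The outcome is then $z=y-\mu$ for some $\mu\in\Lambda^\perp$, and the output carries $\hat T(r)\hat T(\mu)$. In round $t$, we thus learn

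$$
y_t=r_{t-1}+\xi_t-u_t\pmod{\Lambda^\perp},
$$

where $\xi_t$ is the storage noise and $r_0=0$.

Suppose that $u_t$ and $r_{t-1}$ have covariance $\sigma^2V$ with $V$ pure. Then $y_t$ has covariance $\sigma^2(I+2V)$. Define

$$
M=(I+2V)^{-1},\qquad D(V)=\min_{\lambda\in\Lambda^\perp\setminus\Lambda}|\lambda|_M,\qquad D_*=\sup_VD(V).
$$

Our decoder computes

$$
\bar\mu=\arg\min_{\mu'\in\Lambda^\perp}|z+\mu'|_M \tag{3}
$$

and applies $\hat T(-\bar\mu)$. Like COR-MED, it solves one CVP in dimension $2m$.

Since $|\mu-\bar\mu|_M\le2|y_t|_M$, the round succeeds whenever $|y_t|_M<D(V)/2$. We take the final recovery to be one noiseless round, so that $y_{R+1}=r_R$.

### 4.2 Bell pairs from noisy qunaughts

The difficulty is to make the Bell pair. Applying a Gaussian encoder to qunaughts produces the right lattice, but the encoder then dictates the shape of the noise. The next lemma, proved in Appendix B, lets us choose the lattice and the noise shape independently.

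**Lemma 2.** *Let $L$ be any self-dual lattice, let $V$ be pure, and let $C,\epsilon>0$. There is a heralded Gaussian circuit on finitely many square qunaughts, with noise vector $\zeta$, such that:*

1. *it accepts whenever $|\zeta|$ is sufficiently small;*
2. *if it accepts and $|\zeta|\le C$, it outputs $\hat T(e)|L\rangle$ with $|e|_{V^{-1}}\le|\zeta|+\epsilon$.*

### 4.3 Optimality of noise-shaped teleportation

**Theorem 1.** *The following holds for every multimode GKP qubit.*

*(a) Every Gaussian protocol satisfies, for all $\sigma$ and $R$,*

$$
p_L\ge\tfrac12\left[1-\bigl(1-2Q(D_*/2\sigma)\bigr)^{\lfloor R/3\rfloor}\right].
$$

*(b) For every $D<D_*$, some Gaussian protocol using only square qunaughts and the decoder (3) satisfies $p_L\le R\,e^{-D^2/8\sigma^2}$. This holds for all $R$ and all $\sigma$ below a value independent of $R$. Its heralding succeeds with probability tending to one as $\sigma\to0$.*

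*Proof of (a).* Consider three consecutive storage steps and the two gadgets between them, and let $\xi$ be their noise. Translations propagate linearly through Gaussian gates. The shifts of all homodyne outcomes, together with the shift of the storage after the third step, therefore form a vector $A\xi$. Let $B$ be the block of columns of $A$ that belongs to the middle storage step.

Suppose $A\delta=B\lambda$ with $\lambda\in\Lambda^\perp\setminus\Lambda$. Adding $\delta$ then has the same effect as inserting $\hat T(\lambda)$ in the middle step, because the difference shifts no outcome and leaves no translation behind. Moreover, the rows of $B$ for heralding outcomes vanish. Hence $\delta$ is a logical fault. We show that a short one exists.

For a complex vector $h$, write

$$
A^Th=(k_1,n_1,k_2,n_2,k_3),
$$

where $k_j$ belongs to storage step $j$ and $n_j$ to the auxiliaries of gadget $j$. In particular, $k_2=B^Th$. Each gadget is symplectic, and its measured quadratures commute with each other and with its output modes. Therefore

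$$
k_1^\dagger\Omega k_1+n_1^\dagger\Omega n_1=k_2^\dagger\Omega k_2=k_3^\dagger\Omega k_3-n_2^\dagger\Omega n_2 .
$$

Applying $|v^\dagger\Omega v|\le|v|^2$ to both outer expressions gives

$$
h^\dagger(AA^T-BB^T)h\ge2\,|k_2^\dagger\Omega k_2|. \tag{4}
$$

Let $\Pi$ project on the range of $B^T$. For real $k$ in this range, define

$$
k^TWk=\min\{h^T(AA^T-BB^T)h:\ B^Th=k\},\qquad W=\Pi W\Pi .
$$

A minimizer can be chosen linear in $k$. Extending this linear map to complex $k$ and using Eq. (4), we get $\Pi(W+2i\Omega)\Pi\succeq0$.

Fix $0<\epsilon<1$. By the Schur complement criterion, for large enough $c$,

$$
W+\epsilon\Pi+c(I-\Pi)+2i\Omega\succeq0 .
$$

Williamson's theorem gives a pure $V$ with $W+\epsilon\Pi+c(I-\Pi)\succeq2V$. For real $h$ and $k=B^Th$, it follows that

$$
h^TAA^Th\ge|k|^2+k^TWk\ge(1-\epsilon)\,k^T(I+2V)k .
$$

Douglas's lemma [21] states that $XX^T\preceq AA^T$ implies $X=AK$ with $\|K\|\le1$. We apply it to $X=\sqrt{1-\epsilon}\,B(I+2V)^{1/2}$. The vector

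$$
\delta=(1-\epsilon)^{-1/2}K(I+2V)^{-1/2}\lambda
$$

then satisfies $A\delta=B\lambda$. For the $\lambda$ that attains $D(V)$, its norm is at most $D_*/\sqrt{1-\epsilon}$.

There are $\lfloor R/3\rfloor$ disjoint windows of three storage steps. Lemma 1 and the limit $\epsilon\to0$ give the claim.

*Proof of (b).* Choose $V$ and $\epsilon$ with $D<D(V)-4\epsilon$. Prepare each Bell pair by Lemma 2, with the lattice $L_B$, the pure matrix $ZVZ\oplus V$ and $C=D(V)/2$. Let $\zeta_t$ be the noise of the accepted preparation in round $t$. Whenever $|\zeta_{t-1}|,|\zeta_t|\le C$, the Cauchy–Schwarz inequality gives

$$
|y_t|_M\le\left(|r_{t-1}|_{V^{-1}}^2+|\xi_t|^2+|u_t|_{V^{-1}}^2\right)^{1/2}\le|(\zeta_{t-1},\xi_t,\zeta_t)|+2\epsilon .
$$

A failure in round $t$ thus requires $|(\zeta_{t-1},\xi_t,\zeta_t)|\ge D(V)/2-2\epsilon$.

Before conditioning on acceptance, this vector is Gaussian in a fixed dimension. The event has probability $\exp[-((D(V)-4\epsilon)^2-o(1))/8\sigma^2]$. Conditioning divides this bound by a probability that tends to one. A union bound over the $R+1$ rounds completes the proof. ∎

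Heralding keeps the decoder small, but at fixed $R$ it is not needed for the exponent. Accept every pair, and decode to a shortest noise vector consistent with all syndromes. Its difference $\delta$ from the true noise has $|\delta|\le2|\xi|$ and trivial syndromes, so $\delta$ would pass every heralding test. The estimate above, with $C=D(V)$, shows that $\delta$ is logically trivial if $|\delta|<D(V)-2\epsilon$.

## 5 Comparison with earlier schemes

For the four codes studied in Ref. [7], we can evaluate Eq. (1) and attain it with small circuits.

| Code | $d^2$ | Circuit of Ref. [7], any decoder | Teleportation, $V=I$ | Optimum $D_*^2$ | Qunaughts per round |
|---|---|---|---|---|---|
| Square | $1/2$ | $<0.1448$ | $0.1667$ | $(\sqrt{13}-2)/9\approx0.1784$ | 4 |
| Hexagonal | $1/\sqrt3$ | $<0.1517$ | $0.1925$ | $1/(3\sqrt3)\approx0.1925$ | 4 |
| Tesseract | $1/\sqrt2$ | $<0.2182$ | $0.2357$ | $(\sqrt5-\sqrt2)/3\approx0.2740$ | 16 |
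| D₄ | $1$ | $<0.2273$ | $0.3333$ | $1/3$ | 8 |

*Table 1. Squared effective distances for $R\ge6$. The column $V=I$ equals $d^2/3$ and assumes a Bell pair with isotropic noise. The two-mode circuits are heralded, and their counts are per attempt.*

**Theorem 2.** *The values of $D_*$ are those of Table 1. Each is attained by an explicit protocol with the listed number of rectangular qunaughts, for which*

$$
p_L\le(R+1)\,(N_{\min}+o(1))\,Q(D_*/2\sigma)
$$

*uniformly in $R$ as $\sigma\to0$. Here $N_{\min}=6$ for the single-mode codes and $N_{\min}=24$ for the two-mode codes.*

The proof is in Appendices A and C. By Theorem 1(a), for $R\ge3$ and small $\sigma$, these protocols minimize $p_L$ itself up to a constant factor.

For the square and tesseract codes, they improve the exponent of standard teleportation by 7% and 16%. The optimal $V$ correlates position and momentum errors. For the square code, no diagonal $V$ improves on $d^2/3$.

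The limits of Steane-type circuits are proved in Appendix D.

**Theorem 3.** *Consider the circuit of Ref. [7] with any decoder, including COR-MED and maximum-likelihood decoding of the full history. Let $D_{\rm St}$ be its effective distance.*

*(a) For every code, every basis and $R\ge4$, we have $D_{\rm St}<D_*$.*

*(b) If all $|s_j|\ge d$ and $R\ge\lceil d^2\sqrt{2/m}\rceil$, then $D_{\rm St}^2\le\sqrt{2m}$.*

*(c) For the bases simulated in Ref. [7] and $R\ge6$, the bounds of Table 1 hold.*

Part (a) shows that, for every code, the factor by which we lower $p_L$ grows exponentially in $1/\sigma^2$.

Part (b) shows that the ratio of exponents is unbounded. Buser and Sarnak [22] proved that there are self-dual lattices $L\subset\mathbb R^{2m}$ whose shortest nonzero vector $u$ satisfies $|u|^2\ge(2\,m!)^{1/m}/\pi\ge m/\pi e$. Let $\Lambda$ be a sublattice of index 2 that omits $u$. Then $u\in\Lambda^\perp\setminus\Lambda$ and $2\Lambda^\perp\subset L$, so $|u|/2\le d\le|u|\le|s_j|$. For every basis of these codes and $R$ as in part (b),

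$$
D_{\rm St}^2\le\sqrt{2m},\qquad\text{whereas}\qquad D_*^2\ge\frac{d^2}{3}\ge\frac{m}{12\pi e}.
$$

## 6 Discussion and outlook

We determined the optimal error exponent of a multimode GKP memory corrected by fixed Gaussian circuits with noisy auxiliaries. Equation (4) explains the answer. The gadget before a storage step and the gadget after it each leave at least one pure Gaussian state's worth of noise, however many auxiliaries they use. Only the shape of this noise can be chosen. The loss is nevertheless bounded for every lattice, since $d^2/3\le D_*^2\le d^2$.

These results have limits. The performance guarantees are asymptotic in $\sigma$, and we have not evaluated error or heralding rates at present squeezing levels. Our circuits use more auxiliaries than the $2m$ of Ref. [7], and the general construction uses many more. As in Ref. [7], gates and detectors are ideal and the translations are incoherent.

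The lower bound does not cover protocols that choose their gates or measured quadratures from earlier outcomes. Finding the optimal exponent for those, and the fewest qunaughts needed to reach $D_*$, are natural next steps.

## Appendix A: Multimode GKP code examples and their optimal noise

### A.1 The codes

The bases simulated in Ref. [7] are the following.

- Square: $\sqrt2(1,0)$ and $\sqrt2(0,1)$.
- Hexagonal: $3^{-1/4}(\pm1,\sqrt3)$.
- Tesseract: $2^{1/4}(1,0,0,0)$, $2^{-1/4}(0,1,0,1)$, $2^{1/4}(0,0,1,0)$ and $2^{-1/4}(0,1,0,-1)$.
- D₄: $(1,0,1,0)$, $(1,0,0,-1)$, $(0,1,-1,0)$ and $(0,-1,0,1)$.

Both two-mode codes are repetition codes [4], of the form $\Lambda=(\Lambda_0\oplus\Lambda_0)+\mathbb Z(c,c)$. Here $\Lambda_0=2\Lambda_0^\perp$ is a single-mode qubit code, and $\Lambda_0^\perp$ has the basis $b,c$.

For the tesseract code, $b=(2^{-3/4},0)$ and $c=(0,2^{-1/4})$. For D₄, after rotating each mode by $\pi/4$, we have $b=(1,0)/\sqrt2$ and $c=(1,1)/\sqrt2$.

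### A.2 Upper bounds

Write $D=D(V)$. The eigenvalues of $M$ come in pairs $a_i=1/(1+2v_i)$ and $a_i'=v_i/(v_i+2)$. With $g_i=\sqrt{a_ia_i'}$, they satisfy $a_i+a_i'=1-3g_i^2$.

Since $a_i+a_i'\ge2g_i$, we get $g_i\le1/3$. Consequently $M\preceq G/3$ for a pure $G$. With $g=(\det M)^{1/2m}$, we also have

$$
g\le\tfrac13,\qquad \operatorname{tr}M\le m(1-3g^2). \tag{A1}
$$

Hermite's constants in dimensions 2 and 4 are $2/\sqrt3$ and $\sqrt2$ [23]. A shortest nonzero vector $s$ of $\Lambda^\perp$ in the metric $M$ therefore has $|s|_M^2\le g/\sqrt3$ for $m=1$, and $|s|_M^2\le g$ for $m=2$. We claim that

$$
D^2\le g/\sqrt3\quad(m=1),\qquad D^2\le\max\{g,\ 4/(9\sqrt3)\}\quad(m=2). \tag{A2}
$$

This is immediate if $s\notin\Lambda$. That is always the case for $m=1$, where $\Lambda=2\Lambda^\perp$.

Suppose then that $m=2$ and $s\in\Lambda$. Since $s$ is primitive in $\Lambda^\perp$, there is $u\in\Lambda$ with $\omega(s,u)=1$. So $\Lambda$ splits symplectically into $\mathbb Zs+\mathbb Zu$ and a single-mode qubit code $\Lambda_1$.

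On the plane of $\Lambda_1$, consider the form $G_1(y)=\min_{t\in\mathbb R}|y+ts|_G^2$. Its area form is $\omega$. Indeed, in symplectic coordinates where $G=I$, projection along $s$ maps this plane onto the orthogonal complement of $s$ and $\Omega s$. The projection preserves $\omega$ and turns $G_1$ into the squared Euclidean norm.

Hence some $y\in\Lambda_1^\perp\setminus\Lambda_1$ has $G_1(y)\le1/\sqrt3$, which gives $\min_t|y+ts|_M^2\le1/(3\sqrt3)$. Rounding $t$ to an integer adds at most $|s|_M^2/4\le D^2/4$. Thus $D^2\le1/(3\sqrt3)+D^2/4$, which proves Eq. (A2).

For the hexagonal and D₄ codes, Eqs. (A1) and (A2) give $D^2\le d^2/3$.

The square and tesseract codes have $2m$ mutually orthogonal logical vectors of length $d$. For the tesseract code, these are $(b,\pm b)$, $(c,0)$ and $(0,c)$. Averaging over them gives

$$
D^2\le\frac{d^2\operatorname{tr}M}{2m}\le\frac{d^2(1-3g^2)}{2}. \tag{A3}
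$$

For the square code, Eqs. (A2) and (A3) give $9D^4+4D^2\le1$. For the tesseract code, they give $3D^4+2\sqrt2D^2\le1$, unless $D^2\le4/(9\sqrt3)<0.257$. The positive roots for $D^2$ are the values in Table 1.

### A.3 Optimal matrices

For the hexagonal and D₄ codes, take $V_0=I$ on each mode. For the other two, take on each mode the matrix $V_0$ with eigenvalue $v$ along $(1,1)$ and $1/v$ along $(1,-1)$. On each mode,

$$
M=\frac{a+a'}2\begin{pmatrix}1&-\gamma\\-\gamma&1\end{pmatrix},\qquad\gamma=\frac{a'-a}{a'+a}.
$$

For the square code, $v=(1+\sqrt{13})/2$ gives $\gamma=1/2$. In this metric, $\Lambda^\perp$ is hexagonal, with squared minimum $a=(\sqrt{13}-2)/9$.

For the tesseract code, $v=(1+\sqrt2)(1+\sqrt5)/2$ gives $\gamma=1/\sqrt2$. The vectors $b$ and $b+c$ are then orthogonal with squared length $g/2$, and $c$ is their difference. The code is thus isometric to the D₄ code scaled by $\sqrt g$, so $D^2=g$. Since $g=(a+a')/2\sqrt2=(1-3g^2)/2\sqrt2$, the upper bound is attained.

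In all four cases, the number of minimal logical vectors is the $N_{\min}$ of Theorem 2.

## Appendix B: Preparation of a general lattice state

We prove Lemma 2. The idea is to measure all stabilizers of a register weakly and repeatedly. We use probes whose measurement noise and back-action both have the desired shape.

Let $k=\dim L$ and write $L=S\mathbb Z^k$ with $S$ symplectic. We prepare $|\mathbb Z^k\rangle$ and apply $S$ at the end, so the relevant metric is $G=S^TV^{-1}S$. This matrix is pure, which implies $|\Omega^{-1}\alpha|_G=|\alpha|_{G^{-1}}$. Let $\|x\|$ be the $G$-distance from $x$ to $\mathbb Z^k$.

The convex cone generated by the matrices $aa^T$ with $a\in\mathbb Z^k$ is dense in the positive semidefinite cone. It therefore contains every positive definite matrix. Applying this to $G-cI$ for small $c>0$ gives a finite sum

$$
G=\sum_jw_ja_ja_j^T,\qquad w_j>0,\quad a_j\in\mathbb Z^k,
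$$

in which all standard basis vectors appear among the $a_j$. Choose $c_0$ with $I+\sum_ja_ja_j^T\preceq c_0G$.

### B.1 Construction of the circuit

The circuit has parameters $N$, $K$ and $\rho$. All its Steane steps have $\eta=1$.

A *probe* starts as $k$ square qunaughts. The translation of its positions by $a_j$ is a stabilizer. For each $j$, we measure this stabilizer with $\lceil Nw_j\rceil$ Steane steps.

The *register* starts as $k/2$ square qunaughts. We measure its $k$ standard basis stabilizers in order, using the $k$ modes of one probe as the auxiliaries. We do this with $K$ probes in succession.

We accept if every outcome is within $\rho$ of an integer. Modulo 1, the outcomes are linear in $\zeta$, so property 1 holds.

### B.2 Analysis of the circuit

First assume that all outcomes are exact integers and that $|\zeta|\le C+1$.

Consider one probe, and let $\zeta_t$ be the noise of all qunaughts used to make it. By Eq. (2), its momentum error $\beta\in\mathbb R^k$ does not change during its preparation. Its position error becomes

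$$
\alpha=\alpha^0+\sum_{j,i}\beta_{ji}a_j,
$$

where $(\alpha_{ji},\beta_{ji})$ is the error of the $i$th qunaught used for $a_j$. Since $I+\sum_j\lceil Nw_j\rceil a_ja_j^T\preceq(N+c_0)G$, the Cauchy–Schwarz inequality gives

$$
|\alpha^0|^2+\sum\beta_{ji}^2\ge\frac{|\alpha|_{G^{-1}}^2}{N+c_0}.
$$

The outcomes $a_j^T\beta+\alpha_{ji}$ are integers, so

$$
\sum\alpha_{ji}^2\ge N\sum_jw_j\operatorname{dist}(a_j^T\beta,\mathbb Z)^2 .
$$

The left side is at most $(C+1)^2$. The terms from the standard basis force $\beta$ to equal, modulo $\mathbb Z^k$, a vector $\tilde\beta$ of norm $O(N^{-1/2})$. For large $N$, all $|a_j^T\tilde\beta|\le1/2$, and the right side equals $N|\tilde\beta|_G^2$.

Writing $g_t=|\alpha|_{G^{-1}}$ and $b_t=|\tilde\beta|_G$, we have shown that

$$
\frac{g_t^2}{N+c_0}+Nb_t^2\le|\zeta_t|^2. \tag{B1}
$$

Let $x_t$ be the register error after probe $t$, and let $\Omega_<$ be the strictly lower triangular part of $\Omega$. Equation (2) gives, modulo $\mathbb Z^k$,

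$$
x_t\equiv x_{t-1}+\tilde\beta,\qquad \alpha+\Omega x_{t-1}+\Omega_<\tilde\beta\equiv0 .
$$

Thus $\|x_t\|\le\|x_{t-1}\|+b_t$ and $\|x_{t-1}\|\le g_t+c_1b_t$, where $c_1$ depends only on $G$. We use the second inequality on a fraction $1/N$ of $\|x_{t-1}\|$:

$$
\|x_t\|\le\left(1-\frac1N\right)\|x_{t-1}\|+\frac{g_t}N+\left(1+\frac{c_1}N\right)b_t .
$$

Iterating, and then applying the Cauchy–Schwarz inequality with Eq. (B1), gives

$$
\|x_K\|\le\left(1-\frac1N\right)^K\|x_0\|+\kappa_N|\zeta|,\qquad
\kappa_N^2=\frac{1+c_0/N+(1+c_1/N)^2}{2-1/N}.
$$

Since $\kappa_N\to1$, we can choose $N$ with $(\kappa_N-1)(C+1)\le\epsilon/3$. The covering radius of $\mathbb Z^k$ bounds $\|x_0\|$, so we can choose $K$ to make the first term at most $\epsilon/3$.

Now take any accepted $\zeta$ with $|\zeta|\le C$, and let $n$ be the number of outcomes. The initial position error of each measured mode enters its own outcome with coefficient one and affects nothing else. We can therefore make all outcomes integers, without changing the output, by moving $\zeta$ a distance of at most $\rho\sqrt n$. Choosing $\rho\sqrt n\le\min\{1,\epsilon/3\}$ gives $\|x_K\|\le|\zeta|+\epsilon$. ∎

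## Appendix C: Explicit optimal circuits

We build the Bell pairs of Theorem 2 in three stages. For the single-mode codes, set $\Lambda_0=\Lambda$.

### C.1 Shaping one qunaught

We need the state $|\sqrt2\Lambda_0^\perp\rangle$ with Gaussian noise of covariance $\sigma^2V_0$. For D₄, this is a square qunaught. For the other codes, we use one breeding step, in the spirit of Ref. [24].

Say that a noisy single-mode lattice state has *shape* $\tau=x+iy$ if, in some symplectic basis of its lattice, the error coordinates $(\alpha,\beta)$ have density proportional to

$$
\exp\!\left(-\frac{|\alpha+\tau\beta|^2}{2\sigma^2y}\right).
$$

States of equal shape are related by a Gaussian unitary. A rectangular qunaught has shape $i/\eta^2$. The basis change $\tau\to\tau/(\tau+1)$ shows that rectangular qunaughts also provide every shape $x+i\sqrt{x(1-x)}$ with $0<x<1$.

Take two states of shapes $\tau_1$ and $\tau_2$. In lattice coordinates, apply the gate $\alpha_1\to\alpha_1+\alpha_2$, $\beta_2\to\beta_2-\beta_1$, and measure $\beta_2-\beta_1$ modulo 1. This variable has variance $\sigma^2/w^2$, where $w^2=y_1y_2/(y_1+y_2)$. We therefore learn it exactly, except with probability $2Q(w/2\sigma)$.

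After we subtract the conditional mean, the remaining error is Gaussian with quadratic form

$$
\min_{\alpha_1+\alpha_2=\alpha}\ \sum_{i=1}^2\frac{|\alpha_i+\tau_i\beta|^2}{y_i}=\frac{|\alpha+(\tau_1+\tau_2)\beta|^2}{y_1+y_2}.
$$

The shapes thus add. For a target $x+iy$, we take $\tau_2=x+iy_2$ with $y_2=\sqrt{x(1-x)}$, and $\tau_1=i(y-y_2)$.

For a symplectic basis $f_1,f_2$ of $\sqrt2\Lambda_0^\perp$, the target has $1/y=|f_1|_{V_0^{-1}}^2$ and $x/y=f_1^TV_0^{-1}f_2$. This gives the following values.

| Code | $f_1$, $f_2$ | $x$ | $y$ | $w^2$ |
|---|---|---|---|---|
| Square | $(1,1)$, $(0,1)$ | $1/2$ | $1.1514$ | $0.283$ |
| Hexagonal | minimal vectors at $60^\circ$ | $1/2$ | $\sqrt3/2$ | $0.211$ |
| Tesseract | $\sqrt2(b+c)$, $-\sqrt2\,b$ | $0.4625$ | $1.3081$ | $0.309$ |

In every case $w^2>D_*^2$. This stage therefore fails with probability $o(Q(D_*/2\sigma))$.

### C.2 Single-mode Bell pairs

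Mix two such states on a balanced beam splitter [10]. The result has the lattice $\{(p,p')\in\Lambda_0^\perp\times\Lambda_0^\perp:p-p'\in\Lambda_0\}$ and noise covariance $\sigma^2(V_0\oplus V_0)$.

For rectangular $\Lambda_0$, this is the lattice $L_B$ of $\Lambda_0$, because $Z$ acts trivially on $\Lambda_0^\perp/\Lambda_0$. For the hexagonal code, $Z$ permutes the logical classes. Each round then also applies a fixed logical Clifford gate, which we track.

In the notation of Sect. 4.1, $r$ has covariance $\sigma^2V_0$ and $u$ has covariance $\sigma^2ZV_0Z$. We therefore alternate between $V_0$ and $ZV_0Z$ in successive rounds, using the mirror image of the circuit above. Then $r_{t-1}$ and $u_t$ always have the same covariance. Both matrices give the same $D(V)$, since $Z\Lambda=\Lambda$. This completes the single-mode circuits, which use four qunaughts.

### C.3 Two-mode Bell pairs

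In terms of the inner qubits, the Bell pair of the repetition code is a four-qubit GHZ state. Its stabilizers are $\hat T_i(c)\hat T_{i+1}(c)$ for $i=1,2,3$, and $\prod_i\hat T_i(b)$. We prepare it as in the linear-optical constructions of Refs. [15, 16].

Take four single-mode Bell pairs. On one half of each, with quadrature vectors $\hat x_i$ in the units of $\hat T$, measure the commuting quadratures

$$
\omega(c,\hat x_i-\hat x_{i+1})\quad(i=1,2,3),\qquad\omega\Bigl(b,\sum_i\hat x_i\Bigr).
$$

The noiseless outcomes lie in $\frac12\mathbb Z$ and determine a Pauli correction. If they are rounded correctly, the other halves form the required state, with independent noise $\sigma^2V_0$ on each mode.

The outcome errors have variances $2\sigma^2|c|_{V_0^{-1}}^2$ and $4\sigma^2|b|_{V_0^{-1}}^2$. Both equal $\chi\sigma^2$, with $\chi=2$ for D₄ and $\chi=(v+1/v)/\sqrt2<2.95$ for the tesseract code.

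Accept if all four outcomes are within $0.04$ of $\frac12\mathbb Z$. The acceptance probability tends to one. A wrong rounding is accepted with probability at most $8Q(0.46/(\sigma\sqrt\chi))$. This is $o(Q(D_*/2\sigma))$, because $0.92^2/\chi>D_*^2$ for both codes. The circuit uses 8 qunaughts for D₄ and 16 for the tesseract code.

### C.4 Logical error probability

Outside the failure events above, $y_t$ coincides with a centered Gaussian vector of covariance at most $\sigma^2M^{-1}$. The decoder fails only if $|y_t-\lambda|_M\le|y_t|_M$ for some $\lambda\in\Lambda^\perp\setminus\Lambda$. This has probability at most

$$
\sum_{\lambda\in\Lambda^\perp\setminus\Lambda}Q(|\lambda|_M/2\sigma)=(N_{\min}+o(1))\,Q(D_*/2\sigma).
$$

Summing over the $R+1$ rounds proves Theorem 2. ∎

The bound also holds with the Euclidean final check used in Ref. [7]. That check fails with effective squared distance at least $d^2$ when $V_0=I$, and at least $2d^2/(v+1/v)$ otherwise. These values exceed $D_*^2$.

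## Appendix D: Logical faults of Steane-type circuits

We prove Theorem 3. By Lemma 1, any logical fault $\delta$ gives $D_{\rm St}\le|\delta|$. It suffices to move the storage from $0$ to some $\lambda\in\Lambda^\perp\setminus\Lambda$ while cancelling every outcome in Eq. (2) with the error $\alpha$. We call the squared norm of the noise used its *cost*.

### D.1 Every code

Say that $\Gamma$ is *reachable* at a point of the circuit if every translation $e$ can be produced there, with no outcome shifted, at cost at most $|e|_{\Gamma^{-1}}^2$. After the first storage step, $I$ is reachable. A further storage step maps $\Gamma$ to $\Gamma+I$. With $\kappa=-\eta\Omega s$, a Steane step maps

$$
\Gamma\to(\Gamma^{-1}+\kappa\kappa^T)^{-1}+\Omega\kappa\kappa^T\Omega^T .
$$

This map preserves the strict order $\succ$. It also preserves admissibility, because it is the covariance update for a Gaussian measurement with a vacuum meter. The same map, applied backward in time, governs the cost of removing a translation.

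Let $\Phi$ and $\tilde\Phi$ be its compositions over one gadget, in forward and reverse order. Just before the third storage step, $\Gamma=\Phi(\Phi(I)+I)\succ\Phi(I)$ is reachable. Just after it, any $e$ can be removed by the end of the fourth storage step at cost $|e|^2_{\tilde\Phi(I)^{-1}}$.

Splitting $\lambda$ optimally among the past, the third storage step and the future gives a logical fault of cost

$$
\lambda^T\bigl(I+\Gamma+\tilde\Phi(I)\bigr)^{-1}\lambda .
$$

The matrix $(\Phi(I)+\tilde\Phi(I))/2$ is admissible, so $\Gamma+\tilde\Phi(I)\succ2V$ for some pure $V$. For the $\lambda$ that attains $D(V)$, the cost is strictly less than $D(V)^2\le D_*^2$.

### D.2 Many modes

Take a logical vector with $|\lambda|=d$ and let $K=\lceil d^2\sqrt{2/m}\rceil$. Add $\lambda/K$ in each of $K$ storage steps. Cancelling one outcome modulo 1 costs at most $1/(4|s_j|^2)\le1/(4d^2)$. The total cost is at most

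$$
\frac{d^2}K+(K-1)\frac{2m}{4d^2}\le\sqrt{2m}.
$$

### D.3 The four examples

For each code we choose a logical vector $\lambda$ and a way to move from $t\lambda$ to $(t+\Delta)\lambda$ at cost $\mu\Delta^2$. Between two moves, exactly one Steane step detects $t\lambda$. Cancelling its outcome costs $\nu\min\{t,1-t\}^2$. Below, a *kick* is the back-action term of Eq. (2), and its cost is its squared length.

**Square and hexagonal codes.** Let $s_1$ be the stabilizer measured first, and take $\lambda=s_1/2$. Split each move equally between the storage step and the kick of step 1. Step 2 detects. Thus $\mu=d^2/2$ and $\nu=1/(4d^2)$.

**Tesseract code.** Take $\lambda=(s_1-s_3)/2$. Use the storage error $\Delta(s_1/4-3s_3/10)$ and the kick $\Delta s_1/4$. Cancel the outcome $-\Delta/5$ of step 2, and use the kick $-\Delta s_3/5$. Step 4 detects. Thus $\mu=11\sqrt2/40$ and $\nu=1/\sqrt2$.

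**D₄ code.** Take $\lambda=(s_1+s_4)/2$. Use the kick $\Delta s_4/4$ at the end of one round. In the next round, use the storage error $\Delta\lambda/2$ and the kick $\Delta s_1/4$. Since $\omega(s_1,s_4)=\omega(s_2,\lambda)=0$, only step 3 detects. Thus $\mu=\nu=1/2$.

We make five moves, through the values $0,\ t_1,\ t_2,\ 1-t_2,\ 1-t_1,\ 1$. They fit in six rounds and cost

$$
\mu\left[2t_1^2+2(t_2-t_1)^2+(1-2t_2)^2\right]+2\nu\,(t_1^2+t_2^2).
$$

Let $P=5\mu^2+5\mu\nu+\nu^2$, and choose $t_1=\mu^2/P$ and $t_2=\mu(2\mu+\nu)/P$. The cost becomes $\mu(\mu^2+3\mu\nu+\nu^2)/P$. For the square, hexagonal, tesseract and D₄ codes, it equals respectively

$$
\frac{11}{76},\qquad\frac{31}{118\sqrt3},\qquad\frac{11\sqrt2}{40}\cdot\frac{1181}{2105},\qquad\frac5{22}.
$$

These give the bounds of Table 1. ∎
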